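# Donaldson–Witten theory in arbitrary rank and iterated residues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Coulomb branch integral of topologically twisted $\mathcal N=2$ theories of rank $r$, on a simply connected four-manifold with $b_2^+=1$ and $b_2>1$. For $r=1$, Korpas and Manschot wrote the integrand as a total derivative, and they left the case $r>1$ open. We give a single-valued primitive for every rank and every period point. We also give a criterion under which no stratum of the singular locus contributes a boundary term. For pure Yang–Mills theory with any simply-laced gauge group on a Hirzebruch surface, we renormalize the integral by a $\bar{\mathcal Q}$-exact term and evaluate it, for every 't Hooft flux, in the limit of small fibre. The result is an iterated residue of Seiberg–Witten data.

## 1. Introduction

Topological twisting turns correlation functions of $\mathcal N=2$ gauge theories into invariants of a smooth four-manifold $M$ [2]. If $b_2^+(M)=1$, these functions contain an integral over the Coulomb branch [3, 4]. This integral controls their dependence on the metric.

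For gauge groups SU(2) and SO(3), Korpas and Manschot [1] found that the integrand is the $\bar\tau$-derivative of one of Zwegers' indefinite theta functions [5]. The integral then reduces to constant terms at three cusps. The method has since been given a BRST invariant renormalization [6], and extended to non-simply connected manifolds [7] and to theories with matter [8]. All these theories have rank one.

Much less is known for rank $r>1$. Mariño and Moore [9] derived the integrand for simply-laced groups. They discussed the definition of the integral near the deeper singular strata in full only for SU(3). Section 5 of [1] adds a $\bar{\mathcal Q}$-exact surface operator, and asks for a representation of the resulting flux sum as a total derivative. Furrer and Singh [10] recently included matter for SU($N$), and they list the explicit evaluation of higher rank integrals among the open directions. Contour integrals for ruled surfaces go back to [4], and toric localization gives residue formulas for U($N$) at the level of the path integral [11]. The obstacle to a direct evaluation is the singular locus, which contains Argyres–Douglas points and extends to infinity.

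This paper obtains two results.

1. For any rank and period point, the integrand is an explicit total derivative (4.2). Suppose that the geometry obeys the regularity condition (R) below, and that $|\Delta|^{\sigma/4}$ is locally integrable, with $\Delta$ the discriminant and $\sigma$ the signature of $M$. Then the integral converges absolutely along the whole singular locus, and its only boundary term lies at infinity (4.3). For SU($N$) this applies whenever $\sigma>-4-8/N$.

2. For pure Yang–Mills theory of type $A$, $D$ or $E$ on a Hirzebruch surface, the renormalized integral exists for every rational period point. In the limit of small fibre it is given by the closed formula (4.7).

Formula (4.7) reduces to the expression in [1] for SU(2), and we test it for SU(3) against an intersection number. We do not obtain a closed formula in the other chambers. Nor do we compare with a moduli space definition of the invariants for general groups.

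Several tools are borrowed. Theta series built from the Thom form of Mathai and Quillen [12] appear in Kudla–Millson theory [13] and in the Eisenstein classes of [14]. Resummation along a null vector is the first step of lattice reduction [3, 15]. Our primitive is a weighted Bochner–Martinelli kernel of the type introduced in [16]. The combinatorial form of (4.7) is that of Szenes' residue formula [17].

The outline is as follows. Section 2 collects the properties of Seiberg–Witten geometry that we use. Section 3 resums the integrand. Section 4 derives the two results and gives examples, and Section 5 concludes. The estimates are in the appendices.

## 2. Seiberg–Witten geometry

### 2.1 Coulomb branches of rank $r$

The Coulomb branch is $\mathcal B=\mathbb C^r\setminus\{\Delta=0\}$, with coordinates $u_1,\dots,u_r$ and $\Delta$ a polynomial. A duality frame provides special coordinates $a^K$ and a coupling matrix $\tau$ with $y=\operatorname{Im}\tau>0$. We write $\|\cdot\|$ for the norm defined by the metric $y_{KL}\,da^Kd\bar a^L$, and we usually suppress the indices $K,L$.

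We identify a charge with magnetic part $m$ and electric part $l$ with the differential of its central charge,
$$\gamma=\tau m+l,\qquad \|\gamma\|^2=\gamma\, y^{-1}\bar\gamma .\tag{2.1}$$

We insert a polynomial $\mathcal O(u)$, and the surface operator of $u_1$ on a class $\mathbf x$. The contact term $\mathbf x^2T$ is such that
$$\widehat T=T+\frac1{8\pi}\frac{\partial u_1}{\partial a}\,y^{-1}\frac{\partial u_1}{\partial a}\tag{2.2}$$
is single-valued [3, 9]. Our regularity condition is

**(R)** The functions $\|du_1\|,\dots,\|du_r\|$ and $\widehat T$ are bounded on bounded subsets of $\mathcal B$.

### 2.2 Pure Yang–Mills theory

Let $G$ be simple and simply-laced. Let $\mathfrak t$ be its complex Cartan algebra, $Q$ and $P$ the root and weight lattices, $W$ the Weyl group, $\rho$ the Weyl vector and $h$ the Coxeter number. Roots satisfy $\alpha\cdot\alpha=2$. Let $I_1(p)=p\cdot p,\ I_2,\dots,I_r$ be basic invariants ordered by degree.

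The Seiberg–Witten curve and differential are [18]
$$I_i(p)=u_i+\delta_{ir}\Lambda^h(\zeta+\zeta^{-1}),\qquad \lambda=p\,\frac{d\zeta}{2\pi i\zeta},\qquad (p,\zeta)\in\mathfrak t\times\mathbb C^* .\tag{2.3}$$
Charges are $W$-invariant one-cycles with coefficients in $\mathfrak t$, and central charges are periods of $\lambda$. Up to a constant, the norm of a tangent vector $X$ is the $L^2$ norm of $\partial_X\lambda$.

We work on the cover $u_i=I_i(\phi)$, $\phi\in\mathfrak t$. At weak coupling $m\in Q$ and $l\in P$, and the $a^K$ are the components of
$$a=\oint_{|\zeta|=1}\lambda=\sum_{k\ge0}\frac{\Lambda^{2hk}}{(k!)^2}\frac{\partial^{2k}\phi}{\partial u_r^{2k}}\tag{2.4}$$
along the simple roots. The scaling relation [19] and the contact term [4, 9] read
$$a_D-\tau a=-\frac{ih}{2\pi}\frac{\partial u_1}{\partial a},\qquad T=\frac1{2h}\Big(2u_1-a\cdot\frac{\partial u_1}{\partial a}\Big).\tag{2.5}$$

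For $\phi_0\in\mathfrak t$, let $E(\phi_0)$ be the real subspace orthogonal to all roots that vanish at $\phi_0$. It describes the photons that stay weakly coupled near $\phi_0$. Appendix A proves (R). It also shows that $\phi_0$ is the centre of a ball on which the following hold for all small $\Lambda$.

**(W1)** The weights $l\in E(\phi_0)$ define single-valued, mutually local charges. On $E(\phi_0)$, the norm $\|\cdot\|$ is uniformly equivalent to the Euclidean norm.

**(W2)** If $\phi_0$ lies on a root hyperplane, there is a vector field $X=X^i\partial/\partial u_i$ with holomorphic coefficients such that $du_1(X)=1$ and $l(X)=0$ for all $l\in E(\phi_0)$.

## 3. The Coulomb branch integral

Let $M$ be simply connected with $b_2^+=1$ and $b_2>1$. Let $B$ be the intersection form on $L=H^2(M,\mathbb Z)$, and $J$ the period point.

### 3.1 The topologically twisted path integral

Up to normalization, the integral of [9] is $\int_{\mathcal B}\Psi^J\wedge\omega$, where
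$$\omega=\det\Big(\frac{\partial u}{\partial a}\Big)^{1+b_2/2}\Delta^{\sigma/8}\,\mathcal O(u)\,e^{\mathbf x^2T}\,d^ra .\tag{3.1}$$

To write the flux sum $\Psi^J$, we regard the fermion zero modes $\eta^K$ as the one-forms $d\bar a^K$ and keep the auxiliary field $D$. For a positive matrix $Y$ and a vector $v$, define
$$\mathcal K(Y,v)=2^r\!\int d^rD\,d^r\chi\,\exp\Big(-2\pi vYv-2\pi DYD+\chi\big(Y\,dv+\tfrac12dY\,(v+iD)\big)\Big).\tag{3.2}$$
The Grassmann integral is normalized by $\int d^r\chi\,e^{\chi\cdot\theta}=\theta_1\wedge\dots\wedge\theta_r$. This is the Mathai–Quillen form.

Set
$$\mathbf z=\frac{\mathbf x}{2\pi}\frac{\partial u_1}{\partial a},\qquad \mathbf b=y^{-1}\frac{\mathbf z-\bar{\mathbf z}}{2i}.$$
Then $\Psi^J$ is the $(0,r)$-part of
$$\sum_{\mathbf k\in L^r+\boldsymbol\mu}e^{2\pi iB(\mathbf k,\boldsymbol\nu)-\pi iB(\mathbf k,\tau\mathbf k)-2\pi iB(\mathbf k,\mathbf z)}\;\mathcal K\big(y/J^2,\,B(\mathbf k+\mathbf b,J)\big).\tag{3.3}$$
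The characteristics $\boldsymbol\mu,\boldsymbol\nu$ are rational. In Yang–Mills theory, $\boldsymbol\mu\in L\otimes P$ is the 't Hooft flux and $\boldsymbol\nu=\frac12K_M\otimes\rho$.

To compare with [1, Section 5], take $J^2=1$. The $(0,1)$-part of $Y\,dv+\frac12dY\,v$ is
$$\tfrac i4\big(d\bar\tau\,B(\mathbf k-\mathbf b,J)+2B(d\bar{\mathbf z},J)\big),$$
and the integral over $D$ produces the four-fermion term. After rescaling $\chi$ by $-\sqrt2$, this is the kernel given there.

The coefficient $\bar{\mathbf x}$ of the $\bar{\mathcal Q}$-exact surface operator may be treated as independent of $\mathbf x$. Correlation functions are the Taylor coefficients in these variables.

### 3.2 Resummation and modular invariance of the integrand

Since $L$ is indefinite and unimodular, it contains a primitive null vector $\mathbf f$ with $B(J,\mathbf f)>0$. After rescaling $J$ we can write
$$J=\mathbf e+t\,\mathbf f,\qquad \mathbf e^2=0,\quad B(\mathbf e,\mathbf f)=1,\quad t>0 .\tag{3.4}$$
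Subscripts denote pairings with these two vectors, so that $z_f=B(\mathbf z,\mathbf f)$ and $x_e=B(\mathbf x,\mathbf e)$.

Decompose $\mathbf k=m\,\mathbf e+n\,\mathbf f+\mathbf k_0$, with $\mathbf k_0$ orthogonal to $\mathbf e$ and $\mathbf f$. We apply Poisson resummation to $n$, using the identity
$$\int d^rn\,e^{-2\pi i\,n\cdot w}\,\mathcal K(Y,n+c)=e^{2\pi i\,w\cdot\xi}\,d^r\xi,\qquad \xi=c+\tfrac i4Y^{-1}w ,\tag{3.5}$$
which holds modulo $dw$.

To prove (3.5), integrate over $V=n+c+iD$. The conjugate variable $\bar V=n+c-iD$ enters only through $-2\pi\bar V(YV+\frac i2w)$. The Gaussian integral therefore gives $\det(2Y)^{-1}$ and sets $V=-\frac i2Y^{-1}w$. The exponent that remains is $2\pi i\,w\cdot\xi+\chi\,Yd\xi$, and the integral over $\chi$ gives $\det Y\,d^r\xi$.

In our case $Y=y/2t$ and $c=tm+b_e+tb_f$. Moreover $w$ is holomorphic, so $dw$ drops out of the $(0,r)$-part. We find
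$$\Psi^J=\sum_\gamma c_\gamma\,e^{2\pi i\,w\cdot\xi_\gamma}\,\bar\partial\xi_\gamma^1\wedge\dots\wedge\bar\partial\xi^r_\gamma,\qquad w=z_f+\gamma,\quad \xi_\gamma=b_e+\tfrac{it}2\,y^{-1}\bar w .\tag{3.6}$$
The sum runs over $m\in\mathbb Z^r+\mu_f$ and $l\in\mathbb Z^r-\nu_f$. The coefficients are holomorphic theta series of a definite lattice,
$$c_\gamma=e^{-2\pi i\,m\cdot z_e}\sum_{\substack{\mathbf k\bmod\mathbf f\\ k_f=m}}e^{2\pi i(B(\mathbf k,\boldsymbol\nu)+l\cdot n)-\pi iB(\mathbf k_0,\tau\mathbf k_0)-2\pi iB(\mathbf k_0,\mathbf z)} .\tag{3.7}$$

If $\mathcal K$ is replaced by $\det(2Y)^{1/2}e^{-2\pi vYv}$, then (3.3) becomes the ordinary Siegel–Narain theta function, of weight $b_2/2-1$. Its resummation is $\sum_\gamma c_\gamma e^{2\pi i\,w\cdot\xi_\gamma}$. For generic $\mathbf z$ these terms have distinct decay rates $e^{-\pi t\|w\|^2}$, so a duality transformation maps terms to terms. Next, $\xi_\gamma$ transforms as a tangent vector up to a holomorphic shift, so the wedge product in (3.6) has weight one. Thus $\Psi^J$ has weight $b_2/2$, opposite to that of $\omega$, and it has the multiplier of the Siegel–Narain function.

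We assume throughout that the monodromy preserves the characteristics, and that this multiplier cancels that of $\omega$. This is the usual consistency condition for the integral to be defined [9]. The monodromy then permutes the terms of $\Psi^J\wedge\omega$ in the same way as it permutes the charges.

## 4. Evaluation of the Coulomb branch integral

Each term of $\Psi^J\wedge\omega$ is the pull-back of a holomorphic form of top degree in the $2r$ variables $(a,\xi)$. Such a form is closed. A deformation of the functions $\xi_\gamma$ therefore changes the integrand by a total derivative. We call a choice of these functions a *contour*.

### 4.1 The integrand as a total derivative

Define vectors $N_\gamma$ with $2\pi i\,w\cdot N_\gamma=1$ by
$$N_\gamma=\frac{y^{-1}\bar\gamma}{2\pi i\,w\,y^{-1}\bar\gamma}\quad(\gamma\ne0),\qquad N_0=\frac1{ix_f}\frac{\partial a}{\partial u_1}.\tag{4.1}$$
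Along the deformation $\xi_\gamma-sN_\gamma$, the exponential in (3.6) is multiplied by $e^{-s}$. Integrating over $0\le s<\infty$ gives
$$\Psi^J\wedge\omega=d\big(\Theta^J\wedge\omega\big),\qquad
\Theta^J=\sum_\gamma c_\gamma e^{2\pi i\,w\cdot\xi_\gamma}\int_0^\infty\! ds\,e^{-s}\sum_{K}(-1)^{K-1}N^K_\gamma\bigwedge_{L\ne K}\bar\partial\big(\xi^L_\gamma-sN^L_\gamma\big).\tag{4.2}$$

The form $\Theta^J\wedge\omega$ is single-valued, because $N_\gamma$ and $\bar\partial\xi_\gamma$ transform as vectors. Order by order in $\mathbf x$ and $\bar{\mathbf x}$, it is smooth on all of $\mathcal B$. The term $\gamma=0$, when present, has a simple pole in $x_f$.

For $r=1$ we have $\Theta^J=\sum c_\gamma e^{2\pi iw\xi_\gamma}/2\pi iw$. This equals the function $\widehat\Theta^{J\mathbf f}$ of [1], since for generic $\mathbf z$ both vanish as $t\to\infty$ and have the same $t$-derivative.

Now assume (R), and assume that $|\Delta|^{\sigma/4}$ is locally integrable on $\mathbb C^r$. Appendix B shows that, on a resolution of $\Delta=0$, each coefficient of $\Psi^J\wedge\omega$ and of $\Theta^J\wedge\omega$ vanishes like a positive power of $|\Delta|$ in a logarithmic frame. Stokes' theorem therefore has no term from $\Delta=0$. For every smooth, compactly supported function $\kappa$ on $\mathbb C^r$,
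$$\int_{\mathcal B}\kappa\,\Psi^J\wedge\omega=-\int_{\mathcal B}d\kappa\wedge\Theta^J\wedge\omega ,\tag{4.3}$$
and both sides converge absolutely. This is our first result.

The integrability condition always holds for $\sigma=0$. For SU($N$) it is equivalent to $\sigma>-4-8/N$.

### 4.2 Renormalization on the Hirzebruch surfaces

We now take the theory of Section 2.2 on $\mathbb F_\ell$, with fibre $\mathbf f$ and base $\mathbf C$, and we set $\bar{\mathbf x}=0$. Then $\mathbf e=\mathbf C+\frac\ell2\mathbf f$ and $K_M=-2\mathbf e-2\mathbf f$. The term of charge $\gamma$ is
$$\varepsilon(\gamma)\,e^{\mathcal A_\gamma}\,d^r\xi_\gamma\wedge\mathcal O\det\Big(\frac{\partial u}{\partial a}\Big)d^ru,\qquad \mathcal A_\gamma=\mathbf x^2T-2\pi i\,m\cdot z_e+2\pi i\,w\cdot\xi_\gamma .\tag{4.4}$$
Here $\varepsilon(\gamma)=e^{2\pi i(l\cdot n-\rho\cdot(m+n))}$, for any flux $m\mathbf e+n\mathbf f$ with the given $m$.

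To treat infinity, we use that $\bar\tau$ enters the action only through $\bar{\mathcal Q}$-exact terms [4, 9], and we send it to $-i\infty$ for the weakly coupled photons. Let $\varpi$ run over the Weyl images of the fundamental weights. The open sets $\{\phi:\varpi\in E(\phi)\}$ cover $\mathfrak t\setminus0$. We choose:

- a smooth, compactly supported function $\kappa$ on $\mathfrak t$, equal to 1 near the origin;
- smooth functions $g_\varpi\ge0$ with compact support in these open sets, such that $\sum g_\varpi>0$ on $\operatorname{supp}d\kappa$;
- a small real vector $\delta$ with all $\varpi\cdot\delta$ irrational.

The vector $\delta$ is a Fayet–Iliopoulos parameter, which selects a side when $J$ lies on a wall. We take $\Lambda$ small relative to these choices. Equivalently, the cutoff is far out on the Coulomb branch.

Put $S=s\sum g_\varpi\,\varpi\otimes\varpi$ and $Y=y/2t+S$. Replace the kernel in (3.3) by
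$$\mathcal K\Big(Y,\;B(\mathbf k,J)+Y^{-1}\big(yB(\mathbf b,J)/2t+S\delta\big)\Big).$$
By (3.5), this only changes the contour, which becomes
$$\xi_\gamma=Y^{-1}\Big(\frac{z_e}{4it}+S(\delta+tm)+\frac i4\bar\gamma\Big).\tag{4.5}$$
These formulas hold in any frame in which the relevant $\varpi$ are electric. With $\Psi^J_S$ the modified flux sum, we define, order by order in $\mathbf x$,
$$\Phi^J_{\boldsymbol\mu}=\frac{(-1)^{r(r-1)/2}}{(2\pi i)^r\,|W|}\,\lim_{s\to\infty}\int_{\mathfrak t}\kappa\,\Psi^J_S\wedge\omega .\tag{4.6}$$
For $r=1$ the limit replaces the error function at the cutoff by a sign, which is the prescription of [1].

To control (4.6), let $|x_e|,|x_f|\le1/s$. Let $t$ be either a fixed rational number or an integer with $1\le t\le s^{1/4}$. Constants are independent of $s$, $\mathbf x$, $\gamma$ and the integer $t$. A quantity is *negligible* if it is $O(s^{-k})$ for every $k$.

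Write $\mathcal L=2+|\log|\Delta||$. Let $F(\phi)$ be the span of those $\varpi$ with $\phi\in\operatorname{supp}g_\varpi$, and let $|m|$ be the largest value of $|\varpi\cdot m|$ among them. Fix $c_0>0$ such that $\max_\varpi g_\varpi\ge c_0$ on $\operatorname{supp}d\kappa$. We call a contour *admissible* if it has two properties.

**(C1)** It satisfies $\operatorname{Re}\mathcal A_\gamma\le C-c\|\gamma\|^2/s-c|m|^2$. The components $du_i(\xi_\gamma)$ and their differentials are $O\big((s\mathcal L)^C(1+\|\gamma\|)\big)$ in the frames of Appendix B.

**(C2)** At points of $\operatorname{supp}d\kappa$ with $g_\varpi\ge c_0$, the function $\xi_{\gamma+j\varpi}$ is affine in $j\in\mathbb Z$, and
$$\mathcal A_{\gamma+j\varpi}=\mathcal A_\gamma+2\pi ij\theta-\pi Aj^2,\qquad 0<A\le C/s,\qquad |\operatorname{Re}\theta-\varpi\cdot(\delta+tm)|\le Cs^{-1/4}(1+|m|).$$

Appendix C proves the following statements.

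(a) The contour (4.5) is admissible.

(b) For this contour, the terms with $\gamma\notin F(\phi)$ have a negligible integral, even in absolute value.

(c) Wherever the bounds (C1) and (C2) hold for some $\varpi$, the sum over $\gamma$ contributes negligibly.

(d) The integrals for two admissible contours differ by a negligible amount.

By (a) and (d), replacing $s$ by any $s'\in[s,2s]$ changes the integral negligibly. Cauchy's formula gives the same conclusion for each Taylor coefficient. Hence the limit (4.6) exists, and it is approached with negligible error.

Comparing $g$ and $g'$ with $g+g'$ shows that the limit does not depend on $g$. By (c), applied with $\sum g_\varpi>0$ on the support of $\kappa-\kappa'$, it does not depend on $\kappa$. In particular it is unchanged when the cutoff is dilated.

### 4.3 The residue formula

Choose any ordering of the positive roots. Let $\mathcal S$ be the set of bases $\beta$ of $\mathfrak t$ made of positive roots, such that every other positive root comes later than at least one element of $\beta$ occurring in its expansion. These are the bases with no broken circuit [17].

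Choose small radii $\epsilon_\alpha$ that decrease rapidly along the ordering. Let $\operatorname{Res}_\beta$ be $(2\pi i)^{-r}$ times the integral over the torus $|\alpha\cdot a|=\epsilon_\alpha$, $\alpha\in\beta$. The torus is oriented so that $d^ra/\prod_{\alpha\in\beta}\alpha\cdot a$ has positive residue. After expansion in $\Lambda$, this is an iterated residue at $a=0$. Finally, define the finite set
$$\Pi_\beta=\Big\{n\in\mu_0+Q:\ n+\delta\in\sum_{\alpha\in\beta}(0,1)\,\alpha\Big\},\qquad \mu_0\in P .$$

Our second result concerns the limit $t\to\infty$ through integers, order by order in $\mathbf x$. If $\mu_f\notin Q$, then $\Phi^J_{\boldsymbol\mu}$ tends to zero. Otherwise we may take $\boldsymbol\mu=\mu_0\mathbf f$, and
$$\boxed{\;\lim_{t\to\infty}\Phi^J_{\boldsymbol\mu}=\frac{e^{-2\pi i\rho\cdot\mu_0}}{|W|}\sum_{\beta\in\mathcal S}\operatorname{Res}_\beta\left[\mathcal O(u)\,e^{\mathbf x^2T}\det\Big(\frac{\partial u}{\partial a}\Big)^{2}\,\frac{\sum_{n\in\Pi_\beta}e^{-2\pi i\,n\cdot z_f}}{\prod_{\alpha\in\beta}\big(1-e^{-2\pi i\,\alpha\cdot z_f}\big)}\,d^ra\right]\;}\tag{4.7}$$
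where $2\pi z_f=x_f\,\partial u_1/\partial a$. All ingredients are determined by (2.4) and (2.5). By homogeneity, each coefficient in $\mathbf x$ involves only finitely many orders in $\Lambda$.

For the derivation, set $s=t^4$ and $|x_e|=|x_f|=1/s$. If $\mu_f\notin Q$, no charge lies in $F(\phi)$, and (b) gives the vanishing. In the other case we deform the contour in three steps.

*Step 1: removing the strongly coupled region.* Cover the part of the root hyperplanes inside $\operatorname{supp}\kappa$ by finitely many balls $D_j$, with centres $\phi_j$, as in Section 2.2. Take them so small that $\varpi\in E(\phi_j)$ whenever $\operatorname{supp}g_\varpi$ meets $D_j$. Choose smooth $\psi_j\ge0$ supported in $D_j$, with $\sum\psi_j\ge1$ on a neighbourhood $\mathcal V$ of this part of the hyperplanes. With $X_j$ from (W2), set
$$\xi'_\gamma=\xi_\gamma+\frac{is}{x_f}\sum_{j:\ \gamma\in E(\phi_j)}\psi_jX_j .\tag{4.8}$$

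For the charges involved, $w\cdot X_j=x_f/2\pi$. Each summand therefore lowers $\mathcal A_\gamma$ by $s\psi_j$. The change is constant along the strings $\gamma+\mathbb Z\varpi$ in (C2), so $\xi'$ is admissible.

On $\mathcal V$, every term with $\gamma\in F(\phi)$ has gained a factor of at most $e^{-s}$. The other terms are negligible by (b). Thus all of $\mathcal V$ contributes negligibly, term by term.

*Step 2: a contour adapted to the roots.* Away from the hyperplanes we use the coordinate
$$\tilde a=\tfrac12\,\partial u_1/\partial a=\phi+O(\Lambda^{2h}),$$
so that $z_f=x_f\tilde a/\pi$. Let $\psi_\alpha\ge0$ be a smooth function of $|\alpha\cdot\tilde a|$, equal to 1 below $\epsilon_\alpha$ and to 0 above $2\epsilon_\alpha$. For the electric charges $\gamma=l\in P$, define
$$\xi''_l=\delta+\tfrac i4\,\Gamma\,w^*,\qquad \Gamma=s^{-1}\mathbb 1+s^3\sum_{\alpha>0}\psi_\alpha\,\alpha\otimes\alpha ,\tag{4.9}$$
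where $w^*$ is the actual complex conjugate of $w=z_f+l$. Then $\operatorname{Re}\mathcal A_l=-\frac\pi2w\Gamma w^*+O(1)$.

Take the radii so small that, within $\operatorname{supp}\kappa$, each tube $|\alpha\cdot\phi|\le3\epsilon_\alpha$ lies in $\mathcal V$ and avoids $\operatorname{supp}g_\varpi$ unless $\alpha\cdot\varpi=0$. Then $\xi''$ obeys (C1) and (C2), with $A=\varpi^2/2s$ and $\operatorname{Re}\theta=\varpi\cdot\delta$.

Let $0\le\psi\le1$ be smooth, equal to 1 where all $|\alpha\cdot\phi|\ge\epsilon_\alpha/2$, and equal to 0 where some $|\alpha\cdot\phi|\le\epsilon_\alpha/4$. We take $\Lambda$ small enough that $\tilde a$ is a coordinate close to $\phi$ on $\operatorname{supp}\kappa\psi$. For electric charges, replace $\xi'$ by $\psi\xi''+(1-\psi)\xi'$. This contour is admissible, because $\mathcal A_\gamma$ is affine in $\xi$.

On $\operatorname{supp}\kappa\psi$ we have $|\alpha\cdot w|\ge c/s$, since $\alpha\cdot l$ is an integer and $|\alpha\cdot z_f|$ is of order $1/s$. Hence $\xi''$ gives a factor $e^{-cs}$ wherever some $\psi_\alpha=1$. This includes the region $0<\psi<1$, where $\xi'$ is suppressed as well. Up to negligible terms, we are left with the electric charges and the contour $\xi''$, on the region where all $|\alpha\cdot\tilde a|\ge\epsilon_\alpha$.

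*Step 3: localization to tori.* At a point of this region, consider the roots with $|\alpha\cdot\tilde a|\le2\epsilon_\alpha$. They are linearly independent, since in a linear relation the root of largest radius could not be cancelled by the others.

If they do not span $\mathfrak t$, some $\varpi$ is orthogonal to all of them, and (c) applies. If they form a basis $\beta$, the point lies in the polyannulus
$$\mathcal P_\beta=\{\epsilon_\alpha\le|\alpha\cdot\tilde a|\le2\epsilon_\alpha,\ \alpha\in\beta\}.$$
On $\mathcal P_\beta$, any other root has the size of the largest radius occurring in its expansion. So $\mathcal P_\beta$ lies in the suppressed region if $\beta\notin\mathcal S$. If $\beta\in\mathcal S$, then $\kappa=1$ on $\mathcal P_\beta$, and $\psi_\alpha=0$ there for all $\alpha\notin\beta$.

On $\mathcal P_\beta$, deform $s^{-1}\mathbb 1$ in (4.9) linearly to $s^{-1}\sum_{\alpha\in\beta}\alpha\otimes\alpha$. The boundary terms are negligible. On an inner face some $\psi_\alpha=1$. On an outer face some $\psi_\alpha=0$, and (c) applies with $\varpi$ orthogonal to $\beta\setminus\{\alpha\}$.

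Now expand $\xi,\delta,n$ in the basis $\beta$, and put $w_\alpha=\alpha\cdot w=z_\alpha+l_\alpha$. The Jacobian in $d^r\xi$ is the index $[Q:\mathbb Z\beta]$. For $l$ in the lattice dual to $\mathbb Z\beta$,
$$[Q:\mathbb Z\beta]\;\mathbf 1_{l\in P}\;e^{2\pi i\,l\cdot\mu_0}=\sum_{n\in\Pi_\beta}e^{2\pi i\,l\cdot n}.$$
Since $\varepsilon(l)=e^{2\pi i(l-\rho)\cdot\mu_0}$, the flux sum factorizes:
$$e^{-2\pi i\rho\cdot\mu_0}\sum_{n\in\Pi_\beta}\ \bigwedge_{\alpha\in\beta}\bar\partial H_\alpha,\qquad H_\alpha=\sum_{l_\alpha\in\mathbb Z}\frac{e^{2\pi i(l_\alpha n_\alpha+w_\alpha\delta_\alpha)}}{2\pi i\,w_\alpha}\;e^{-\frac\pi2(s^{-1}+s^3\psi_\alpha)|w_\alpha|^2}.\tag{4.10}$$

The function $H_\alpha$ is negligible on the inner circle. On the outer circle we use the Fourier series
$$\sum_{l\in\mathbb Z}\frac{e^{2\pi i(z+l)v}}{2\pi i(z+l)}=\frac1{1-e^{-2\pi iz}},\qquad 0<v<1 ,$$
with $v=n_\alpha+\delta_\alpha$. The last factor in (4.10) smooths this piecewise constant function of $v$ with a Gaussian of width $s^{-1/2}$, which changes it negligibly. Thus on the outer circle
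$$H_\alpha=\frac{e^{-2\pi i\,n_\alpha z_\alpha}}{1-e^{-2\pi i\,z_\alpha}}$$
up to a negligible error.

Stokes' theorem in each annulus now gives the term $\beta$ of (4.7). Reordering the differentials cancels the sign in (4.6). For small $\Lambda$, the torus in $\tilde a$ can be moved to the torus in $a$.

We have shown that the integral at $s=t^4$ equals the right side of (4.7) up to a negligible error, on the torus $|x_e|=|x_f|=1/s$. Cauchy's formula then gives (4.7) for each coefficient. It also shows that the apparent pole of the right side at $x_f=0$ cancels.

### 4.4 Application to SU(2) and SU(3)

For SU(2) there is a single basis. Including the sign in front, the last factor of (4.7) is
$$\frac1{1-e^{-2\pi iz_f}}\quad(\mu_0=0),\qquad \frac{-e^{-\pi iz_f}}{1-e^{-2\pi iz_f}}\quad(\mu_0=\alpha/2),$$
for small $\delta>0$. Also $(du/da)^2da$ is proportional to $\Delta\,(da/du)\,d\tau$. This reproduces the suitable polarization in [1, Section 4.2].

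For SU(3), take $\mathbb F_0$, $\mathcal O=1$ and $\mu_0$ a fundamental weight. Put $q=\Lambda^6$, $U=\frac12a\cdot a$, $V=a_1a_2a_3$ and $D=4U^3-27V^2$. Inverting (2.4) gives
$$\tfrac12u_1=U+\frac{6qU}{D}+q^2\Big(\frac{810U^4}{D^3}-\frac{126U}{D^2}\Big)+\dots,\qquad u_2=V-\frac{18qV}{D}+q^2V\Big(\frac{108}{D^2}-\frac{2430U^3}{D^3}\Big)+\dots$$
The first contribution arises at order $q^2$. In the variable $\tilde a$, this order of $\omega$ is a constant times $d^2\tilde a$ times
$$288\,x_e^2x_f^2\frac{U^2}{D}+2160\,x_ex_f\Big(\frac UD-\frac{9U^4}{D^2}\Big)+\frac{2916}{D}-\frac{76788\,U^3}{D^2}+\frac{367416\,U^6}{D^3},$$
with $U$ and $D$ now evaluated at $\tilde a$. The residue (4.7) is then a non-zero multiple of
$$54\,x_e^2x_f^2-60\,x_ex_f^3+17\,x_f^4 .\tag{4.11}$$

As an independent check, consider the Quot scheme of length two quotients $\mathcal T$ of $\mathcal O_{\mathbb P^1}^{\,2}$. It is the blow-up of $\mathrm{Gr}(2,4)$ along a conic. Each point defines a hyperplane in $H^0(\mathcal T^\vee\boxtimes\mathcal O(1))$, where $\mathcal T^\vee$ is the dual torsion sheaf. The kernel of the evaluation map on this hyperplane is a rank three bundle on $\mathbb F_0$ with $c_1=-2\mathbf f$ and $c_2=2$. This family has the expected dimension four.

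Let $H$ be the Plücker class, and $H'$ the hyperplane class of $\mathrm{Sym}^2\mathbb P^1$. Then $H^4=H^3H'=H^2H'^2=2$ and $H'^3=0$. Grothendieck–Riemann–Roch gives the Donaldson class
$$\mu_D(\mathbf x)=x_eH'+\tfrac13x_f(H-2H').$$
Its fourth power is $\frac2{81}$ times (4.11).

## 5. Conclusion and discussion

We have written the Coulomb branch integrand as a total derivative in every rank, and found a condition under which the singular locus leaves no boundary term. This part uses only special geometry and (R), so it does not require a Lagrangian. For simply-laced Yang–Mills theory on a Hirzebruch surface, we evaluated the renormalized integral in the limit of small fibre.

Some questions remain. At finite $t$, charges with $m\ne0$ survive at infinity, and we expect that they turn (4.7) into a residue of a higher Appell sum. The prescription (4.6) agrees with the standard one in rank one, but we have not compared it with the phase integration of [9] in higher rank. It would also be interesting to include matter and groups that are not simply-laced.

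## A. Bounds from the curve

Let $u$ range over a bounded set. On the annulus $1\le|\zeta|\le2$, the coordinate $p$ is bounded. The relation $X^i=\nabla I_i(p)\cdot\partial_Xp$ then gives $|X|\le C|\partial_Xp|$ there. Hence $\|X\|\ge c|X|$, and the $\|du_i\|$ are bounded.

Consider the differentials $\lambda_i=\nabla I_i(p)\,d\zeta/2\pi i\zeta$, with $\lambda_1=2\lambda$. Their poles lie over $\zeta=0,\infty$. A residue must be fixed by the local monodromy, which is a Coxeter element, so all residues vanish.

The other branch points stay away from $\zeta=0,\infty$, uniformly in $u$. Subtracting the differential of a cut-off local primitive therefore gives a smooth closed representative of $[\lambda_i]$ with bounded $L^2$ norm. The harmonic representative has smaller norm, so
$$\Big|\oint_\gamma\lambda_i\Big|\le C\|\gamma\| .\tag{A.1}$$
In particular, the $(1,0)$-part $v=(\tau-\bar\tau)^{-1}(a_D-\bar\tau a)$ of $[\lambda]$ has bounded norm. Equations (2.2) and (2.5) give $\widehat T=(2u_1-du_1(v))/2h$. This proves (R).

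Now fix $\phi_0$, with stabilizer $W_0$ and $E=E(\phi_0)$. Split $\phi=\phi_E+\phi'$ orthogonally. The components of $\phi_E$ and the basic $W_0$-invariants of $\phi'$ form a holomorphic chart of $\mathbb C^r=\mathfrak t/W$ near the image of $\phi_0$.

For small $\Lambda$, the circle $|\zeta|=1$ stays in this chart. With a coefficient $l\in E\cap P$, which is fixed by $W_0$, it defines a cycle. These cycles are single-valued. They are mutually local because the circle can be displaced. Their periods $l\cdot a$ are holomorphic across $\Delta=0$ and tend to $l\cdot\phi$ as $\Lambda\to0$. With (R), this gives $\|l\|\le C|l|$.

The periods of $\lambda_i$ on these cycles tend to $l\cdot\nabla I_i(\phi)$. The vectors $\nabla I_i(\phi_0)$ span $E\otimes\mathbb C$, since $\phi_E$ is a holomorphic function of the $I_i$. So (A.1) gives $|l|\le C\|l\|$, and (W1) follows.

Finally, $u_1=\phi_E\cdot\phi_E+\phi'\cdot\phi'$. If $W_0$ is non-trivial, $\phi'\cdot\phi'$ can be taken as one of the coordinates. Thus $du_1$ is linearly independent of the $d(l\cdot a)$ at $\Lambda=0$, and hence for small $\Lambda$. This proves (W2).

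## B. Estimates near the singular locus

Resolve $\Delta=0$ to a divisor with normal crossings. The preimage of a compact set is covered by finitely many polydiscs, in each of which
$$\Delta=\text{unit}\cdot\prod q_i^{n_i},\qquad d^ru=\text{unit}\cdot\prod q_i^{k_i}\,d^rq .$$
Cut the complement of the divisor into sectors, and fix a duality frame on each. We express forms in the logarithmic frame, which uses $dq_i/q_i$ and $d\bar q_i/\bar q_i$ for the coordinates defining the divisor. A form is *moderate* if its coefficients are $O(\mathcal L^C)$.

By the Schwarz lemma, the period map decreases distances from the Poincaré metric to a multiple of the Siegel metric [20]. Points of a sector lie at Poincaré distance $O(\log\mathcal L)$ from a base point. Hence $\tau$ and $y^{-1}$ are moderate. By (R), so are $\partial u_i/\partial a$ and $T$. Cauchy's estimate in the variables $\log q_i$ shows that the differentials of all these quantities are moderate too. In particular
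$$c\,\mathcal L^{-C}|(m,l)|\le\|\gamma\|\le C\mathcal L^{C}|(m,l)| .\tag{B.1}$$

Each Taylor coefficient of a term in (3.6) is bounded by $C\mathcal L^C(1+\|\gamma\|)^Ce^{-\pi t\|\gamma\|^2}$. The terms of (4.2) with $\gamma\ne0$ also contain inverse powers of $\|\gamma\|$, which are moderate by (B.1). Both sums are therefore moderate.

Next write
$$\omega=\det(\partial u/\partial a)^{b_2/2}\,\mathcal O\,e^{\mathbf x^2T}\,\Delta^{\sigma/8}d^ru .$$
The vector $N_0$ is holomorphic, so it appears only once in the term $\gamma=0$. The product $\det(\partial u/\partial a)\,\partial a/\partial u_1$ consists of cofactors of $\partial u/\partial a$ and is moderate. Since $b_2\ge2$, both $\Psi^J\wedge\omega$ and $\Theta^J\wedge\omega$ are moderate multiples of $\Delta^{\sigma/8}d^ru$.

Local integrability of $|\Delta|^{\sigma/4}$ means that $k_i+1+\sigma n_i/8>0$ for every component of the divisor. In that case $\Delta^{\sigma/8}d^ru=O(|\Delta|^c)$ in the logarithmic frame. The integrals over $\mathcal L>R$ are then $O(e^{-c'R})$. So is the Stokes term produced by a smooth cutoff at $\mathcal L=R$. This proves (4.3). For $\sigma=0$ the same estimates hold on $\mathfrak t$, where $d^ru$ pulls back to a holomorphic form.

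For SU($N$), $\Delta$ is the product of the discriminants of $\mathsf P\pm2\Lambda^N$, where $\mathsf P$ is the characteristic polynomial of $\phi$. Their multiple roots are distinct zeros of $\mathsf P'$, with total multiplicity at most $N-1$. By Hermite interpolation, $\Delta$ is locally a product of $A_{k-1}$ discriminants in independent variables, with $k\le N$. The value $k=N$ occurs. In terms of the $k$ roots $p_i$, the density to be integrated is $\prod_{i<j}|p_i-p_j|^{2+\sigma/2}$. It is locally integrable exactly when $\sigma>-4-8/k$.

## C. Admissible contours

We prove statements (a)–(d) of Section 4.2. Choose the polydiscs of Appendix B small enough for (W1), and choose frames in which $F=F(\phi)$ is electric. Only the pairings of $\delta$ with $F$ enter (4.5). By (W1), they can be represented by a real vector of bounded norm, again written $\delta$.

The vector $\Xi=\xi_\gamma-y^{-1}z_e/2i$ solves
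$$Y\Xi=s\sum_\varpi g_\varpi\,\bar\varpi\Big(\varpi\cdot(\delta+tm)-\frac{\bar\varpi\,y^{-1}z_e}{2i}\Big)+\frac i4\bar\gamma .$$
Here $Y$ is a Hermitian metric and $\varpi\cdot m$ is a Dirac pairing, so the equation does not depend on the frame. In terms of $\Xi$,
$$\mathcal A_\gamma=\mathbf x^2\widehat T+\pi\,\bar\gamma\,y^{-1}z_e+2\pi i\,w\cdot\Xi .\tag{C.1}$$

*Proof of (a) and (b).* The matrix $R=yY^{-1}S=y-yY^{-1}y/2t$ satisfies $0\le R\le y$. With $l'=\operatorname{Re}\gamma$, we find at $\mathbf x=0$
$$\operatorname{Re}\mathcal A_\gamma=-\tfrac\pi2\,l'Y^{-1}l'-\pi t\,mym-\pi\big(t\,mRm+2\,mR\delta\big).$$
The last term is at most $\pi\,\delta R\delta/t\le C$.

By (W1), $Y\le Cs\,y$ and $mym\ge c|m|^2$. Also $l'Y^{-1}l'=\sup_v(2l'\cdot v-vYv)$. Restricting $v$ to the annihilator of $F$ gives $l'Y^{-1}l'\ge2t\operatorname{dist}(l',F)^2$, where the distance is taken in $\|\cdot\|$.

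Next, $\|\Xi\|\le Ct(1+\|\gamma\|)$. By (R), the $\mathbf x$-dependent part of (C.1) is therefore $O\big(t(1+\|\gamma\|)/s\big)$. Since $t^2\le s$, it can be absorbed by completing the square. Altogether
$$\operatorname{Re}\mathcal A_\gamma\le C-c\|\gamma\|^2/s-c|m|^2-ct\operatorname{dist}(\gamma,F)^2 .\tag{C.2}$$
The derivative bounds in (C1) follow from (4.5) and Appendix B.

The subspace $F$ is rational, so (B.1) gives $\operatorname{dist}(\gamma,F)\ge c\mathcal L^{-C}$ for $\gamma\notin F$. The sum of these terms is bounded by
$$(s\mathcal L)^C\,|\Delta|^c\,e^{-ct\mathcal L^{-C}} .$$
Statement (b) is meant for $s=t^4$, which is the only case in which it is used. Splitting the integral at $\mathcal L=t^\epsilon$, with $\epsilon$ small, shows that it is then negligible.

For (C2), expanding $\mathcal A_{\gamma+j\varpi}$ gives $A=\frac12\varpi Y^{-1}\varpi\le1/(2sg_\varpi)$ and
$$\theta=\varpi\cdot(\delta+tm)+\varpi\,Y^{-1}\Big(\frac{z_e}{4it}+\frac i4z_f+\frac i2l'-\frac{y(\delta+tm)}{2t}\Big).$$
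The terms with $z_e$ and $z_f$ are $O(t/s)$, and the term with $l'$ is imaginary. The last term depends only on the pairings of $\delta+tm$ with $F$. By (W1), these are represented by a vector of norm at most $C(1+t|m|)$. The Cauchy–Schwarz inequality for $Y^{-1}$, together with $yY^{-1}y\le2ty$, bounds this term by $C(st)^{-1/2}(1+t|m|)$. This proves (C2).

*Proof of (c).* The strings $\gamma+\mathbb Z\varpi$ with $|m|>s^{1/8}$ are negligible by (C1). Along any other string, $\varepsilon(\gamma+j\varpi)=\varepsilon(\gamma)e^{2\pi ij\theta_0}$. The numbers $\theta_0$ and $t\varpi\cdot m$ are rational with bounded denominator, while $\varpi\cdot\delta$ is irrational. So for large $s$, $\operatorname{Re}\theta+\theta_0$ stays a fixed distance from $\mathbb Z$.

Choose the origin of the string so that $|\operatorname{Im}\theta|\le A/2$. The factor $d^r\xi$ is a polynomial in $j$ of degree at most $r$. For $k\le r$, Poisson resummation gives
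$$\sum_{j\in\mathbb Z}j^k\,e^{2\pi ij(\theta+\theta_0)-\pi Aj^2}=O\big(A^{-C}e^{-c/A}\big)=O(e^{-c's}).$$
By (C1), the sum over the origins is $O((s\mathcal L)^C)$. This is integrable against $|\Delta|^c$, and (c) follows.

*Proof of (d).* Since $\mathcal A_\gamma$ is affine in $\xi_\gamma$, the linear interpolation between two admissible contours is admissible. Each term (4.4) is closed on the product with the interpolating interval. By (C1) and Appendix B, Stokes' theorem has no term from $\Delta=0$. The difference of the two integrals is thus an integral over $\operatorname{supp}d\kappa\times[0,1]$. The proof of (c) shows that it is negligible.
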